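\documentclass{amsart}

\newcommand{\nt}{\noindent}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\RHom}{R{\mathcal H}om}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Thaddeus Pairs on Surfaces: Moduli, Flips and Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\nt {\bf 1. Introduction.} Fix a smooth complex projective surface $S$ and an ample line bundle $L$. Put $H=c_1(L)$, $h=H^2$ and $N=h^0(S,K_S\otimes L)-1$. A point of the projective space
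$$\bP^N=\bP(\Ext^2(L,\cO_S))=\bP(\mbox{H}^0(S,K_S\otimes L)^\vee)$$
determines a complex $E_\eta$, which sits in an exact sequence
$$(*)\qquad 0\rightarrow \cO_S[1]\rightarrow E_\eta\rightarrow L\rightarrow 0$$
in a tilt of the category of coherent sheaves. Arcara and Bertram \cite{AB11} test these complexes against a ray of Bridgeland stability conditions indexed by $t>0$. They provisionally define the {\it space of $t$-stable Thaddeus pairs} $P_t$ as the closure of the set of stable $E_\eta$ in the moduli space $M_t$ of all stable objects of the same class. Their Question 3 asks whether this space comes from a moduli problem, whether it is projective or smooth, and how it behaves as $t\downarrow 0$. We answer these questions here.

\medskip

The model is the case of a curve, where Thaddeus \cite{Tha}, following Bertram \cite{Ber}, flips the secant varieties one at a time through smooth moduli spaces. His pairs consist of a rank two bundle $E$ with $\Lambda^2E\cong L$ and a section. On a surface we call $(E,\phi)$ a {\it Thaddeus pair} if $E$ has the Chern character and determinant of $(*)$ and
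$$\phi:\Lambda^2E\rightarrow L[1]$$
is a nondegenerate alternating form.

\medskip

\nt {\bf Theorem A:} For all $S$, $L$ and $t$, the $t$-stable Thaddeus pairs have a quasi-projective moduli scheme $T_t$, closed in $M_t$. If $P_t$ is not empty, it is an irreducible component of $T_t$ of dimension $N$. These spaces change at only finitely many values of $t$, the {\it walls}, and they are constant for $0<t\le \frac1{4h}$. If $\Pic(S)=\bZ H$, they are projective whenever $t$ is not a wall.

\medskip

The main result is that the picture for curves holds on {\it every} surface under numerical conditions of Reider type. Let $t_d=\sqrt{\frac14-\frac{2d}h}$, and call an integer $d\ge 0$ {\it admissible} if one of the following holds:

\medskip

$\bullet$ $h>\frac{32}3d$, and $D\cdot H-D^2>2d$ for all effective $D\ne0$ with $D\cdot H<\frac h2$;

\medskip

$\bullet$ $h>9d$ and $\Pic(S)=\bZ H$.

\medskip

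\nt {\bf Theorem B:} For $t$ just below $t_0=\frac12$ we have $P_t=\bP^N$. Let $d\ge1$ be admissible. Then on the interval $[t_d,\frac12)$ the space $P_t$ changes only at $t_1,\dots,t_d$. The spaces $P_+$ and $P_-$ just above and below $t_d$ are smooth and projective, and they are open in $T_t$. They contain projective bundles
$$\Sigma_+\subset P_+\quad\mbox{and}\quad \Sigma_-\subset P_-$$
over the Hilbert scheme $S^{[d]}$, with fibers $\bP^{d-1}$ and $\bP^{N-3d}$ respectively, and
$$\mbox{Bl}_{\Sigma_+}P_+\cong \mbox{Bl}_{\Sigma_-}P_- .$$
The center $\Sigma_+$ is the proper transform of the variety of $d$-secant $(d-1)$-planes to $S\subset\bP^N$. (If $N=3d-1$, then $\Sigma_+=P_+$ and $P_-$ is empty.)

\medskip

For instance, $d$ is admissible if $L$ is the $m$th power of any ample line bundle and $m\ge 2d+2$. When $\Pic(S)=\bZ H$, the setting of \cite[\S4]{AB11}, admissibility says that $t_d>\frac16$. This threshold for smoothness is sharp.

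\medskip

\nt {\bf Theorem C:} Suppose $\Pic(S)=\bZ H$.

\medskip

(a) If $t>\frac16$ is not a wall, then $T_t=P_t$ is smooth.

\medskip

(b) There are such surfaces for which, when $t$ is just below $\frac16$, the scheme $T_t$ is reducible and the variety $P_t$ is itself singular.

\medskip

Several special cases precede Theorem B. Vermeire \cite{Ver} constructed the first flip for suitably embedded varieties from their equations. For $K$-trivial surfaces, spaces of stable pairs appear inside the Mukai flops of \cite{AB13}. The idea of using the fixed locus of derived duality is due to Martinez \cite{Mar}, who flipped secant varieties of Veronese surfaces this way. On $K3$ surfaces such fixed loci are studied in \cite{FMOS} and by Aravena \cite{Ara}, who obtains standard flips. Ample divisors on the first blow-up are treated for arbitrary surfaces in \cite{BFPS}. Alternating complexes are also familiar from the theory of Pfaffian resolutions \cite{Wal}.

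\medskip

On $\bP^2$ and on $K$-trivial surfaces, the fixed locus is smooth because $M_t$ is smooth. That argument is not available on a surface of general type. The new ingredient is Proposition 3.3, a local calculation which shows that the relevant {\it pairs} are unobstructed on any surface. In contrast, the example in Theorem C(b) comes from a projectively flat bundle of rank three.

\medskip

Of the other questions in \cite{AB11}, the projectivity of Bridgeland moduli spaces is the subject of \cite{Proj1,Proj2}, which we use. A Bogomolov inequality for threefolds is proved in \cite{LLPZ}, with a constant depending on the threefold. The last goal of \cite{AB11} was Fujita's conjecture for threefolds. We do not settle its very ampleness part, and all our results concern surfaces.

\bigskip

\nt {\bf 2. Stability and Duality.} Write $\deg E=c_1(E)\cdot H/h$ and $\mu=\deg/\rk$. Let $\A$ be the tilt of the category of coherent sheaves at $\mu=\frac12$. Its objects are the complexes $E$ with cohomology in degrees $-1,0$ such that $\cH^{-1}(E)$ is torsion-free with Harder-Narasimhan slopes $\le\frac12$, and $\cH^0(E)$ modulo torsion has slopes $>\frac12$. Put:
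$$\rho(E)=2\deg E-\rk E,\qquad \delta(E)=\ch_2(E)-\frac{c_1(E)\cdot H}2+\frac{h\rk E}8,$$
$$d_t(E)=\delta(E)-\frac{t^2h}2\rk E.$$
Then {\it $t$-stability} is stability in $\A$ for the slope $d_t/\rho$, which is $+\infty$ if $\rho=0$. This is the $\mu_{\frac12+it}$-stability of \cite{AB11}. The class $v=(0,H,\frac h2)$ of $(*)$ has $\rho=2$ and $d_t=0$. Define:
$$\bD E=\RHom(E,L)[1].$$
This functor fixes $\rho$ and changes the signs of $\rk$ and $d_t$. We use the following known results.

\medskip

$\bullet$ These are Bridgeland stability conditions, continuous in $t$ \cite{Bri,AB13,MS}. For a fixed object, stability is open in $t$ and semistability is closed. A nonsplit extension of two stable objects of the same slope becomes stable under a small change of $t$ that gives the subobject the smaller slope.

\medskip

$\bullet$ $\bD$ preserves stability and semistability of objects of finite slope \cite{Mar}.

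\medskip

$\bullet$ The semistable objects of class $v$ have a proper good moduli space \cite{Tod,AHH}, which is projective \cite{Proj1,Proj2}. The stable objects form an open subscheme $M_t$, which carries a universal family \'etale locally. We need \cite{Proj1,Proj2} only to pass from algebraic spaces to quasi-projective schemes.

\medskip

If $E$ is semistable of finite slope, then $\Hom(E,\cO_p[i])=0$ for all points $p$ and all $i\ne0,1$, by Serre duality and $\Hom(\cO_p,E)=0$. So $E$ is represented by a complex of vector bundles $[V\rightarrow W]$ in degrees $-1,0$. In particular, $\cH^{-1}(E)$ is locally free.

\medskip

The next estimate is standard (compare \cite[\S2]{LLPZ}).

\medskip

\nt {\bf Lemma 2.1:} Let $B$ be an object of $\A$.

\medskip

(a) If its Harder-Narasimhan factors for $t$-stability have slopes $\ge0$, then
$$\deg\cH^0(B)\ge\left(\tfrac12+t\right)\rk\cH^0(B).$$

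(b) If they have slopes $\le0$, then
$$\deg\cH^{-1}(B)\le\left(\tfrac12-t\right)\rk\cH^{-1}(B).$$

{\bf Proof:} The Bogomolov Inequality and Hodge Index Theorem give
$$d_t(U)\le\frac{h\rk U}2\left(\left(\mu(U)-\tfrac12\right)^2-t^2\right)$$
for a torsion-free $\mu$-semistable sheaf $U$. In (a), let $U$ be the last Harder-Narasimhan factor of $\cH^0(B)$ modulo torsion. It is a quotient of $B$ in $\A$. In (b), let $U$ be the first factor of $\cH^{-1}(B)$, so that $U[1]\subset B$. In both cases $d_t(U)\ge0$, and hence $|\mu(U)-\frac12|\ge t$. \qed

\medskip

Call $t$ a {\it wall} if some $t$-semistable object of class $v$ has a Jordan-H\"older factor of nonzero rank.

\medskip

\nt {\bf Corollary 2.2:} There are finitely many walls, all greater than $\frac1{4h}$. The space $M_t$ is constant on every interval that contains no wall.

\medskip

{\bf Proof:} Let $B$ be such a factor, of rank $r$. Lemma 2.1 gives $2t|r|\le\rho(B)<2$. Also $t^2=2\delta(B)/rh$, and $8\delta(B)$ is a nonzero integer. Therefore
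$$t^2\ge\frac1{4|r|h}>\frac t{4h}.$$
So $\frac1{4h}<t<1$ and $|r|<4h$, which leaves finitely many values of $t$.

If an object gains or loses stability at $t$, then it is strictly semistable there. If all its factors had rank zero, it would have a proper subobject of slope zero for every value of the parameter, and it would never be stable. \qed

\bigskip

\nt {\bf 3. The Moduli Problem.} All tensor operations are derived. Thus $\Sym^2E$ and $\Lambda^2E$ are the two eigensummands of $E\otimes E$ for the transposition, with the Koszul sign rule. For example, $\Sym^2(B[1])=(\Lambda^2B)[2]$.

\medskip

\nt {\bf Definition:} A family of $t$-stable Thaddeus pairs over a scheme $R$ consists of:

\medskip

$\bullet$ a family $\cE$ of $t$-stable objects of class $v$, with $\det\cE\cong L$ locally over $R$;

\medskip

$\bullet$ a line bundle $Q$ on $R$ and a map $\phi:\Lambda^2\cE\rightarrow L[1]\boxtimes Q$ inducing an isomorphism $\cE\cong\bD\cE\otimes Q$.

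\medskip

\nt We take the \'etale sheaf associated to the functor of isomorphism classes of families.

\medskip

\nt {\bf Proposition 3.1:} This sheaf is represented by a closed subscheme $T_t\subset M_t$.

\medskip

{\bf Proof:} The functor $\bD$ induces an involution of the separated scheme $M_t$, so its fixed scheme is closed. \'Etale locally on the fixed scheme there is a universal family with a nondegenerate bilinear form $\phi$. Stable objects are simple, so $\phi$ is unique up to a unit. Its transpose is therefore $\epsilon\phi$ with $\epsilon^2=1$, and $\epsilon=\pm1$ is locally constant. Let $T_t$ be the fiber over $L$ of the determinant map on the part where $\epsilon=-1$. The ambiguity in $\phi$ is absorbed by automorphisms of $Q$. \qed

\medskip

Pairs can be built from extensions. For a complex $B$, set:
$$X_B=\Ext^2(\Sym^2B,L)\ \subset\ \Ext^2(B\otimes B,L)=\Ext^1(B,\bD B).$$
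The shift in $\bD$ exchanges the two squares, so that
$$X_{\bD B}=\mbox{H}^0(S,\Lambda^2B\otimes L^{-1}).$$

\nt {\bf Lemma 3.2:} Let $B$ be $t$-stable, of slope zero and nonzero rank, and let
$$(**)\qquad 0\rightarrow\bD B\rightarrow E_x\rightarrow B\rightarrow0$$
be the extension with class $x\ne0$. Then $E_x$ has a nondegenerate alternating form with values in $L[1]$ if and only if $x\in X_B$.

\medskip

{\bf Proof:} In the category of semistable objects of slope zero, $B$ and $\bD B$ are simple and not isomorphic. Hence $E_x$ has only scalar endomorphisms, and $E_x\cong E_{x'}$ exactly when $x$ and $x'$ are proportional.

Represent $(**)$ by an exact sequence of complexes of vector bundles. It gives a triangle
$$\bD B\otimes B\rightarrow\Lambda^2E_x/\Lambda^2\bD B\rightarrow\Lambda^2B.$$
The obstruction to extending the evaluation map $\bD B\otimes B\rightarrow L[1]$ to the middle term is the restriction of $x$ to $\Lambda^2B$, up to a nonzero constant. So if $x$ is symmetric, we get an alternating form on $E_x$. The induced map $E_x\rightarrow\bD E_x$ is nonzero on $\bD B$, the only simple subobject, so it is an isomorphism. In the same way, a skew $x$ gives a nondegenerate symmetric form.

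Conversely, the class of the dual of $(**)$ is the transpose of $x$, up to sign. If $E_x\cong\bD E_x$, then $x$ is symmetric or skew. The form is unique up to a scalar, so it is alternating only in the first case. \qed

\medskip

Taking $B=L$ in this construction, where $\Lambda^2B=0$, we see that every $E_\eta$ is a Thaddeus pair. Call a complex $E$ {\it elementary} if $\cH^{-1}(E)\cong\cO_S$ and $\cH^0(E)$ is isomorphic to $L$ away from a finite set.

\medskip

\nt {\bf Proposition 3.3:} At an elementary pair, $T_t$ is smooth of dimension $N$.

\medskip

{\bf Proof:} Let $\fg$ be the skew-adjoint summand of $\RHom(E,E)$ with respect to $\phi$. The map $a\mapsto\phi(a\,\cdot\,,\cdot)$ identifies $\fg$ with $\RHom(\Sym^2E,L[1])$. Writing $E=[V\rightarrow W]$, we have:
$$\fg^\vee=\left[\Lambda^2V\rightarrow V\otimes W\rightarrow\Sym^2W\right]\otimes L^{-1}\qquad\mbox{in degrees }-1,0,1.$$

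Away from a finite set, $E$ is locally the sum of its two cohomology sheaves. On that open set $\cH^{-1}(\fg^\vee)=0$ and
$$\cH^0(\fg^\vee)=\cH^{-1}(E)\otimes\cH^0(E)\otimes L^{-1}\cong\cO.$$
The first differential is therefore injective on all of $S$. Its cokernel has projective dimension at most one, so it has no subsheaf of finite length. As $\cH^0(\fg^\vee)$ is contained in this cokernel, it is torsion-free, with double dual $\cO_S$.

The trace $\fg\rightarrow\cO_S$ is nonzero at the generic point. Indeed, the endomorphism acting by $1$ on $L$ and by $-1$ on $\cO_S[1]$ is skew-adjoint and has trace $2$. So the dual of the trace is a nonzero map $\cO_S\rightarrow\cH^0(\fg^\vee)\subset\cO_S$, and it must be an isomorphism. In other words:
$$\mbox{\it the cone of }\ \cO_S\rightarrow\fg^\vee\ \mbox{\it is a sheaf placed in degree one.}$$
Tensor with $K_S$ and apply Serre duality. We find that $\mbox{H}^i(\fg)=0$ for $i\ge3$, that the trace $\mbox{H}^2(\fg)\rightarrow\mbox{H}^2(\cO_S)$ is bijective, and that $\mbox{H}^1(\fg)\rightarrow\mbox{H}^1(\cO_S)$ is surjective.

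\medskip

Now use the deformation theory of perfect complexes \cite{HT}. The involution $\bD$ acts on tangent and obstruction classes in $\Ext^i(E,E)$ by minus the adjoint. So the tangent space to its fixed scheme is $\mbox{H}^1(\fg)$. Consider a self-dual deformation of $E$ over an Artin ring, and a small extension of that ring. The obstruction to lifting the complex is invariant, so it lies in $\mbox{H}^2(\fg)$. Its trace is the obstruction to lifting the determinant, which vanishes because the Picard scheme is smooth. Hence the complex lifts. The involution acts affinely on the space of lifts, so it fixes one of them.

The fixed scheme is thus smooth at $E$. Its determinant map is smooth as well, because the trace is surjective on $\mbox{H}^1$. So $T_t$ is smooth at $E$.

Finally, $\mbox{H}^i(\fg)=0$ for $i\le0$, since $E$ is stable and the identity is self-adjoint. We may compute $\chi(\fg)$ by replacing $E$ with $L\oplus\cO_S[1]$, and Kodaira vanishing gives $\chi(\fg)=\chi(\cO_S)-(N+1)$. It follows that $h^1(\fg)-h^1(\cO_S)=N$. \qed

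\medskip

\nt {\bf Lemma 3.4:} The elementary pairs form an open subset $U_t\subset T_t$.

\medskip

{\bf Proof:} Consider the pairs for which the fibers of $\cH^0(E)$ have dimension at most one outside a finite set. This is an open condition.

If such an $\cH^0(E)$ were torsion, then $E$ would be a sheaf, of the form $\cO/(f)$ near a general point of its support. There $\Lambda^2E=(\cO/(f))[1]$, which has no nonzero map to $\cO[1]$. This contradicts nondegeneracy.

So $\cH^0(E)$ is a line bundle outside a finite set. By duality it equals $L\otimes\theta^{-1}$ there, where $\theta=\cH^{-1}(E)$. The determinant gives $\theta^2\cong\cO_S$. Each of the finitely many possible $\theta$ is singled out by the closed condition $\Hom(\theta[1],E)\ne0$. Hence each is also an open condition. \qed

\medskip

{\bf Proof of Theorem A:} The stable $E_\eta$ are parametrized injectively by an open subset of $\bP^N$, and $T_t$ is smooth of dimension $N$ at each of them. So their closure is a component. If $\Pic(S)=\bZ H$, then $\rho$ is an integer of the same parity as the rank. A strictly semistable object of class $v$ then has two factors with $\rho=1$, hence of odd rank. So $M_t$ is projective when $t$ is not a wall. The rest is Corollary 2.2 and Proposition 3.1. \qed

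\bigskip

\nt {\bf 4. Flipping the Secant Varieties.} If $\Pic(S)=\bZ H$, let $\tau=\frac16$. Otherwise let $\tau$ be the least number $\ge\frac14$ such that
$$D\cdot H-D^2\ge\left(\tfrac14-\tau^2\right)h$$
for all effective $D\ne0$ with $D\cdot H<\frac h2$. The left side is a positive integer by the Hodge Index Theorem, so $\tau<\frac12$. An integer $d$ is admissible exactly when $t_d>\tau$. For $t>\tau$ and any $D$ as above:
$$(\dag)\qquad d_t(L(-D))=d_t(\cO_S(D))=\tfrac12\left(\left(\tfrac14-t^2\right)h-D\cdot H+D^2\right)<0.$$

\nt {\it Example:} Let $L$ be the $m$th power of an ample bundle, with $m\ge2d+2$. Then $h\ge m^2>\frac{32}3d$. For $u=D\cdot H$ we have $m\le u<\frac h2$, and so
$$D\cdot H-D^2\ge u-\frac{u^2}h\ge m-1>2d.$$
Thus $d$ is admissible.

\medskip

\nt {\bf Lemma 4.1:} If $Z$ has length $d$ and $t=t_d>\tau$, then $A=L\otimes\cI_Z$ is $t$-stable of slope zero.

\medskip

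{\bf Proof:} We have $d_t(A)=0$. If $A$ is not stable, it has a proper nonzero subobject $B$ whose Harder-Narasimhan slopes are $\ge0$, while those of $A/B$ are $\le0$. Then $B$ is a sheaf of rank $r\ge1$, and the kernel of the sheaf map $B\rightarrow A$ is $\cH^{-1}(A/B)$, of rank $r-1$. By Lemma 2.1,
$$r\left(\tfrac12+t\right)-(r-1)\left(\tfrac12-t\right)\le1.$$
Since $t>\frac16$, we get $r=1$. So $B=L(-D)\otimes\cI_W$ is a subsheaf of $A$, and $(\dag)$ forces $D=0$. But then $d_t(B)<d_t(A)=0$, a contradiction. \qed

\medskip

\nt {\bf Proposition 4.2:} Let $t>\tau$, and let $E\cong\bD E$ be elementary, of class $v$ and strictly $t$-semistable. Then $t=t_d$ for some $d$, and the Jordan-H\"older factors of $E$ are $A=L\otimes\cI_Z$ and $\bD A$, with $Z$ of length $d$.

\medskip

{\bf Proof:} It suffices to find a subobject or quotient $A=L\otimes\cI_Z$ of slope zero. Then $A$ is a factor by Lemma 4.1, and $\bD A$ is a factor by duality. These two account for all of $\rho(E)=2$.

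Choose $0\rightarrow B\rightarrow E\rightarrow B'\rightarrow0$ with nonzero semistable ends of slope zero. With $F=\cH^{-1}(B')$, there is an exact sequence of sheaves:
$$0\rightarrow\cH^{-1}(B)\rightarrow\cO_S\rightarrow F\rightarrow\cH^0(B)\rightarrow\cH^0(E)\rightarrow\cH^0(B')\rightarrow0.$$
As $F$ is torsion-free, $\cH^{-1}(B)$ is $0$ or $\cO_S$.

\medskip

(i) Suppose that $B$ is a sheaf. Let $r$ be its rank and let $e\in\{0,1\}$ be the rank of its image in $\cH^0(E)$. Then $\rk F=r+1-e$ and $\deg B-\deg F\le e$, so Lemma 2.1 gives:
$$(2r+1-e)\,t\le\frac{1+e}2.$$
If $t>\frac14$, this forces $r=e$. If $\Pic(S)=\bZ H$ and $t>\frac16$, then $r$ is odd and $2tr\le\rho(B)=1$. So $r=1$, and the inequality again gives $r=e$.

Thus $F$ is a line bundle $\cO_S(D)$, with $D\ge0$ and $D\cdot H<\frac h2$. Since $F[1]\subset B'$, we have $d_t(F)\ge0$, and $D=0$ by $(\dag)$. So $B$ is a subsheaf of $\cH^0(E)$. It has no subsheaf of finite length, so $B=L(-D')\otimes\cI_Z$. Once more $D'=0$ by $(\dag)$.

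\medskip

(ii) If $\cH^0(B')$ is torsion, then $\bD B'\subset\bD E\cong E$ is a sheaf, and (i) applies to it.

\medskip

(iii) In the remaining case, $\cH^{-1}(B)=\cO_S$ and $\cH^0(B')$ has rank one. Then $F$ embeds in $\cH^0(B)$ with cokernel of finite length. The slope conditions defining $\A$ force $F=0$. So $B'$ is the quotient of $\cH^0(E)$ by a sheaf of finite length, and $B'$ has no subsheaf of finite length. Hence $B'=L\otimes\cI_Z$. \qed

\medskip

To cross a wall we use elementary modifications, as in \cite{Tha,AB13}. Let $B$ be as in Lemma 3.2 at some wall, and suppose that the extensions $(**)$ have class $v$ and determinant $L$. The pairs $E_x$ with $[x]\in\bP(X_B)$ are stable on one side of the wall. Those given by $\bP(X_{\bD B})$ are stable on the other side. Restriction to $\bD B\subset E_x$ defines a map on the tangent space of the moduli scheme:
$$\res:\mbox{Tan}_{E_x}\subset\Ext^2(\Sym^2E_x,L)\longrightarrow X_{\bD B}.$$
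Up to a nonzero scalar, $\res(\xi)$ is the composition $\bD B\rightarrow E_x\stackrel\xi\rightarrow E_x[1]\rightarrow B[1]$.

\medskip

\nt {\bf Lemma 4.3:} (a) The sequence $(**)$ extends to the first-order deformation $\xi$ if and only if $\res(\xi)=0$. The extension is then unique. In particular, the map from $\bP(X_B)$ to the moduli scheme is a closed embedding.

\medskip

(b) Take a smooth arc in the moduli scheme, centered at $E_x$, whose tangent vector $\xi$ has $\res(\xi)\ne0$. Its general point is stable on both sides of the wall, and its limit on the other side is $E_{\res(\xi)}$.

\medskip

{\bf Proof:} The obstruction to deforming the subobject is the composition above. The choices form a torsor under $\Hom(\bD B,B)=0$. So a first-order deformation of $E_x$ that comes from deforming $(**)$ determines the deformations of both ends, and that of the extension class up to scalars. This gives (a).

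For (b), let $\cE$ be the family over the arc and let $i$ be the inclusion of the central fiber. Define $\cE'$ by the triangle $\cE'\rightarrow\cE\rightarrow i_*B$. The two families agree away from the center. Restricting the triangle shows that the central fiber of $\cE'$ is an extension of $\bD B$ by $B$, whose class is the same composition up to sign. This fiber is stable on the other side of the wall, and hence so are the nearby fibers. \qed

\medskip

{\bf Proof of Theorem B:} We prove the statements for the smooth open subsets $U_t\subset T_t$, and show along the way that the $E_\eta$ are dense in $U_t$. Once $U_t$ is also known to be proper, it equals $P_t$.

By Proposition 4.2, in the range $t>\tau$ the space $U_t$ changes only at the values $t_d$. For $t>\frac12$ it is empty, because $\cO_S[1]$ destabilizes. Just below $\frac12$ it therefore consists of the $E_\eta$, and $U_t=\bP^N$.

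\medskip

Now let $d\ge1$ be admissible. Assume inductively that $U_+$ is projective, with the $E_\eta$ dense. Let $A=L\otimes\cI_Z$ with $Z\in S^{[d]}$. Starting from a two-term resolution of $A$, the argument on projective dimension in Proposition 3.3 shows that $\Sym^2A$ and $\Lambda^2A$ are sheaves. Their Chern characters are $e^{2H}-3d[\mbox{pt}]$ and $d[\mbox{pt}]$. In particular $\Lambda^2A$ has length $d$, and $\Ext^i(\Sym^2A,L)=0$ for $i\ge3$. These groups vanish for $i\le1$ too, being summands of $\Ext^{i-1}(A,\bD A)$ (compare \cite[Corollary 3.11]{AB11}). Hence:
$$\dim X_{\bD A}=d\qquad\mbox{and}\qquad\dim X_A=N+1-3d.$$
By base change these spaces form vector bundles over $S^{[d]}$. Let $\Sigma_+$ and $\Sigma_-$ be the corresponding projective bundles.

The extensions that they parametrize are elementary. For $\Sigma_+$, this is because a section of $\Lambda^2A\otimes L^{-1}$ vanishes away from $Z$. Since $d_t(A)$ decreases with $t$, we obtain maps $\Sigma_\pm\rightarrow U_\pm$. They are closed embeddings by the argument for Lemma 4.3(a). By Proposition 4.2 and Lemma 3.2,
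$$U_+-\Sigma_+=U_--\Sigma_- .$$

Next we identify the normal spaces. Let $E_x\in\Sigma_\pm$, so that $B=\bD A$ or $B=A$, and suppose that $\res(\xi)=0$. Then $B$ deforms to a quotient $\cB$ of the first-order family. By self-duality and uniqueness, the kernel is $\bD\cB$. The determinant of the family is $(\det\cB)^2$ times a fixed line bundle, so $\det\cB$ is constant. A deformation of an ideal sheaf with constant determinant comes from the Hilbert scheme. The extension class is a multiple of its transpose and is symmetric at the closed point, so it is symmetric. Thus the kernel of $\res$ is exactly the tangent space to $\Sigma_\pm$. The codimension of $\Sigma_\pm$ is
$$N-(2d+\dim X_B-1)=\dim X_{\bD B},$$
so $\res$ identifies the normal space with $X_{\bD B}$.

\medskip

Pull back a local universal family to $\mbox{Bl}_{\Sigma_+}U_+$ and modify it along the exceptional divisor, using the quotients $B$. By Lemma 4.3(b), the result defines a morphism to $U_-$. These local morphisms agree on a dense open set, so they glue. We obtain an injective map
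$$\mbox{Bl}_{\Sigma_+}U_+\rightarrow U_+\times U_- .$$
Its image $\Gamma$ is the union of $\Sigma_+\times_{S^{[d]}}\Sigma_-$ with the diagonal of the common open set. In particular the blow-up surjects onto $U_-$. So $U_-$ is proper, hence projective, and the $E_\eta$ are dense in it. The same construction maps $\mbox{Bl}_{\Sigma_-}U_-$ bijectively onto $\Gamma$. Both blow-ups are smooth, so both are the normalization of $\Gamma$.

\medskip

Finally, let $Z$ be reduced and let $y\in X_{\bD A}$ be nonzero at each point of $Z$. Near such a point, with coordinates $u_1,u_2$, the complex $E_y$ is given by a skew $3\times3$ matrix with entries $u_1$, $u_2$ and a unit. Its cokernel is a line bundle, so $E_y=E_\eta$ for some $\eta$. As $L\otimes\cI_Z\subset L$ lifts to $E_\eta$, the point $\eta$ lies in the span of $Z$. These points form a dense subset of $\Sigma_+$, of dimension $3d-1$. They are therefore dense in the secant variety, which is irreducible of at most that dimension. \qed

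\bigskip

\nt {\bf 5. The Rank Three Wall.} From now on $\Pic(S)=\bZ H$.

\medskip

{\bf Proof of Theorem C(a):} By \S4 it suffices to show that every stable pair is elementary when $t>\frac16$. Let $r$ be the common rank of $\cH^{-1}(E)$ and $\cH^0(E)$. If $r=0$, then $E$ is a rank one sheaf on an integral curve in $|H|$. This was excluded in the proof of Lemma 3.4.

If $r>0$, then by Lemma 2.1 the integers $\rho(\cH^{-1}(E)[1])$ and $\rho(\cH^0(E))$ are both at least $2tr$. Their sum is $2$, so both equal $1$. Hence $r$ is odd and less than $3$, and $\cH^{-1}(E)=\cO_S$. A torsion sheaf supported on a curve has $\rho\ge2$, so the torsion of $\cH^0(E)$ has finite length. \qed

\medskip

For part (b) we use the Godeaux-Serre construction \cite{Ser}. Let $G=A_6$, and let $\widetilde G$ be its triple cover, the Valentiner group. This is a perfect group. It has a faithful three-dimensional representation $V$, on which the center acts by cube roots of unity. So $G$ acts on
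$$\bP=\mbox{Proj}\,\Sym(V^{\oplus6}).$$
A point of $\bP$ is a $3\times6$ matrix up to scale. The points with nontrivial stabilizer have codimension at least $6$, and the matrices of rank less than $3$ have codimension $4$. Choose a smooth threefold $\widetilde Y\subset\bP$ that misses both loci and is a general complete intersection of invariant hypersurfaces of large degree. Let $Y=\widetilde Y/G$.

\medskip

By the Lefschetz theorem, $\Pic(\widetilde Y)$ is generated by $\cO(1)$. Each $\cO(j)$ has a unique $\widetilde G$-linearization, and it descends to $Y$ exactly when $3$ divides $j$. So $\Pic(Y)$ is generated by the descent $L$ of $\cO(3)$. The bundle $V\otimes\cO(2)$ also descends, to a rank three bundle $A$ with $\det A=L^2$. The six columns of the matrix give sections that generate
$$A^\vee\otimes L\cong\Lambda^2A\otimes L^{-1}.$$
Fix two general linear combinations $y,y'$ of these sections. Then:

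\medskip

(i) Each of $y,y'$ has finitely many zeros on $Y$.

\medskip

(ii) They are proportional at some point of any given surface in $Y$. Indeed, proportionality defines a subvariety of codimension two in $\bP$.

\medskip

(iii) They are independent at the general point of $Y$, as $\widetilde Y$ lies on no quadric.

\medskip

Let $S\in|L^e|$ be very general, with $e\gg0$. It misses the zeros of $y$ and $y'$. By the Noether-Lefschetz theorem \cite{RS}, restriction $\Pic(Y)\rightarrow\Pic(S)$ is an isomorphism. We keep the names $L,A,y,y'$ for their restrictions to $S$. For any fixed bundle $F$ on $Y$, adjunction gives
$$h^0(S,K_S\otimes F)=c\,e^3\rk F+O(e^2),\qquad c=\frac{c_1(L)^3}6 .$$
In particular $N=ce^3+O(e^2)$.

\medskip

{\bf Proof of Theorem C(b):} The bundle $A$ is $\mu$-semistable, because its \'etale pullback is a sum of copies of $\cO(2)$. It has $\rho(A)=1$ and no subobject with $\rho=0$, so it is $t$-stable for all $t$. Moreover
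$$d_t(A)=\frac{3h}2\left(\frac1{36}-t^2\right).$$
Thus Lemmas 3.2 and 4.3 apply to $A$ and $\bD A$ at the wall $t=\frac16$. Write $T_\pm$ and $P_\pm$ for the spaces on either side. The scheme $T_-$ contains $\bP(X_A)$, where
$$X_A=\mbox{H}^0(S,K_S\otimes\Sym^2A\otimes L^{-1})^\vee$$
has dimension $6ce^3+O(e^2)>N+1$. So $T_-$ has a component other than $P_-$.

\medskip

We now find large linear subspaces of $\bP(X_A)$ inside $P_-$. Regard $y$ as an element of $X_{\bD A}$. The pair $E_y$ is the cone of the skew map $A^\vee\otimes L\rightarrow A$ defined by $y$. This map has rank two everywhere, and its cokernel is $y:A\rightarrow L$. We therefore have maps
$$\Sym^2A\rightarrow\Sym^2E_y\rightarrow L^2$$
with composition $y^2$.

By part (a), $E_y$ is a point of the smooth variety $T_+=P_+$. Since $\mbox{H}^1(\cO_S)=0$, the tangent space there is all of $\Ext^2(\Sym^2E_y,L)$. So every $\eta\in\Ext^2(L^2,L)$ gives the tangent vector $\xi$ of an arc, and $\res(\xi)=\eta\circ y^2$. If this is nonzero, Lemma 4.3(b) shows that $[\eta\circ y^2]$ is a limit of points of $P_+$ that remain stable below the wall. Such points form an open subset of $P_+$, in which the extensions $(*)$ are dense. Hence $P_-$ contains the linear space
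$$\Pi_y=\bP\left(\{\eta\circ y^2\ |\ \eta\in\mbox{H}^0(S,K_S\otimes L)^\vee\}\right)\subset\bP(X_A),$$
and likewise $\Pi_{y'}$.

\medskip

By (ii), $y$ and $y'$ are proportional at some $p\in S$. Let $\eta$ be evaluation at $p$. Then $\eta\circ y^2$ and $\eta\circ y'^2$ are proportional. They are nonzero, because $K_S\otimes\Sym^2A\otimes L^{-1}$ is globally generated for $e\gg0$. So $\Pi_y$ and $\Pi_{y'}$ have a common point $x$.

The tangent space to $P_-$ at $x$ has at least the dimension of the span of $\Pi_y$ and $\Pi_{y'}$. That dimension is one less than the rank of
$$(y^2,y'^2):\mbox{H}^0(S,K_S\otimes\Sym^2A\otimes L^{-1})\rightarrow\mbox{H}^0(S,K_S\otimes L)^{\oplus2}.$$
By (iii), the bundle map $\Sym^2A\otimes L^{-1}\rightarrow L^{\oplus2}$ is generically surjective on $Y$. After twisting by $K_Y\otimes L^e$, its corank on global sections is therefore $O(e^2)$, by Serre vanishing. The restriction $\mbox{H}^0(Y,K_Y\otimes L^{e+1})\rightarrow\mbox{H}^0(S,K_S\otimes L)$ is onto by Kodaira vanishing, so the corank on $S$ is also $O(e^2)$. We conclude that
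$$\dim\mbox{Tan}_xP_-\ge2N-O(e^2)>N=\dim P_- .$$
So $P_-$ is singular at $x$. In particular it is nonempty, and $T_-$ is reducible. \qed

\medskip

\nt {\it Remark:} The tangent vectors in this argument come from reduced subvarieties of $P_-$. The singularity therefore belongs to the space defined in \cite{AB11}, and does not depend on our choice of moduli functor.

\medskip

Theorem A produces a final space as $t\downarrow0$, but it does not say that the general extension $(*)$ survives all the walls of higher rank.

\medskip

\nt {\bf Question:} If $S$ is of general type and $\Pic(S)=\bZ H$, is $P_t$ nonempty for all $0<t<\frac12$?

\begin{thebibliography}{FMOS}

\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner and J. Heinloth, {\it Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

\bibitem[Ara]{Ara} A. Aravena, {\it Fano visitor problem for K3 surfaces}, arXiv:2410.06436.

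\bibitem[AB11]{AB11} D. Arcara and A. Bertram, {\it Reider's theorem and Thaddeus pairs revisited}, Clay Math. Proc. 14 (2011), 51--68; arXiv:0904.3500.

\bibitem[AB13]{AB13} D. Arcara and A. Bertram, {\it Bridgeland-stable moduli spaces for K-trivial surfaces}, with an appendix by M. Lieblich, J. Eur. Math. Soc. 15 (2013), 1--38.

\bibitem[Ber]{Ber} A. Bertram, {\it Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. 35 (1992).

\bibitem[BFPS]{BFPS} A. Bertram, J. Fleck, L. Pan and J. Sullivan, {\it Two new extensions of Reider's theorem on algebraic surfaces}, arXiv:2604.21242.

\bibitem[Bri]{Bri} T. Bridgeland, {\it Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem[FMOS]{FMOS} L. Flapan, E. Macr\`\i, K. O'Grady and G. Sacc\`a, {\it The geometry of antisymplectic involutions, I}, Math. Z. 300 (2022).

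\bibitem[HT]{HT} D. Huybrechts and R. Thomas, {\it Deformation-obstruction theory for complexes via Atiyah and Kodaira-Spencer classes}, Math. Ann. 346 (2010).

\bibitem[LLPZ]{LLPZ} C. Li, Z. Liu, A. Perry and X. Zhao, {\it Generalized Bogomolov-Gieseker inequalities via Frobenius}, arXiv:2610.18595.

\bibitem[MS]{MS} E. Macr\`\i\ and B. Schmidt, {\it Lectures on Bridgeland stability}, in Moduli of Curves, Springer, 2017.

\bibitem[Mar]{Mar} C. Martinez, {\it Duality, Bridgeland wall-crossing and flips of secant varieties}, arXiv:1311.1183.

\bibitem[P1]{Proj1} {\it Projectivity of Bridgeland moduli spaces}, arXiv:2612.36353.

\bibitem[P2]{Proj2} {\it Projectivity of Bridgeland moduli spaces on twisted varieties}, arXiv:2612.35369.

\bibitem[RS]{RS} G. V. Ravindra and V. Srinivas, {\it The Noether-Lefschetz theorem for the divisor class group}, J. Algebra 322 (2009).

\bibitem[Ser]{Ser} J.-P. Serre, {\it Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'\i a Algebraica, Mexico City, 1958.

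\bibitem[Tha]{Tha} M. Thaddeus, {\it Stable pairs, linear systems and the Verlinde formula}, Invent. Math. 117 (1994).

\bibitem[Tod]{Tod} Y. Toda, {\it Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. 217 (2008).

\bibitem[Ver]{Ver} P. Vermeire, {\it Results on secant varieties leading to a geometric flip construction}, arXiv:math/9902118.

\bibitem[Wal]{Wal} C. Walter, {\it Pfaffian subschemes}, J. Algebraic Geom. 5 (1996).

\end{thebibliography}

\end{document}
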